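# Positivity for Two-Row, Hook and Separated Products of Macdonald Polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Capelli polynomials of Knop [Kn1] and Sahi [Sa1] have the Macdonald polynomials $P_\lambda$ as their terms of top degree. In [Kn1], Corollary 4.7, extra vanishing is used to show that many of their structure constants are zero. The signs of the others are not understood even in top degree, that is, for the numbers $f^\nu_{\lambda\mu}$ defined by
$$P_\lambda P_\mu=\sum_\nu f^\nu_{\lambda\mu}P_\nu .$$
It is conjectured that $f^\nu_{\lambda\mu}\ge0$ whenever $0<q,t<1$ (see [GM], Conjecture 2.1). For Jack polynomials this would follow from Conjecture 8.3 of Stanley [St]. In a further limit it says that the sum of two "$\beta$-matrices" with given spectra has a probability distribution ([GM], [Rö]).

Positivity is known for all partitions at a few special parameters, such as the Schur case, the Hall–Littlewood case and the Jack parameters $\alpha=\frac12,2$. Otherwise one has the Pieri rules and product formulas for certain triples of classical multiplicity one ([St], [CJ], [Na], [MW], [AM]). Examples of multiplicity two are studied in [Mi]. The general formulas of Sahi [Sa2], which use Capelli polynomials, and of Yip [Yi] have terms of both signs.

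We do not settle the whole conjecture, and we do not treat Stanley's stronger assertion about coefficients in $\alpha$. We prove positivity for three families, in each of which the classical multiplicities are unbounded. Write $t=q^k$. Then $f^\nu_{\lambda\mu}\ge0$ if

- $\lambda$ has at most two rows and $k$ is a positive integer, for arbitrary $\mu,\nu$ (Theorem 4.1);
- $\lambda$ is a hook, for arbitrary $\mu,\nu$ and real $k>0$ (Theorem 5.2);
- $\lambda,\mu,\nu$ have at most $n$ parts and $\mu_i-\mu_{i+1}\ge\lambda_1-\lambda_n+k(n-2)$ for $i<n$, for real $k>0$ (Theorem 6.2).

The first of these is the main result. It implies that in three variables *all* structure constants are nonnegative for every positive integer $k$. For $k\ge3$ these polynomials are not spherical functions of a symmetric space, apart from the octonionic case $k=4$.

The idea is as follows. Two applications of the Pieri rule give a positive weight on the partitions $\kappa$ between $\mu$ and $\nu$. Repeating each row of $\mu$ and $\kappa$ exactly $k$ times, we attach to $\kappa$ a unit vector in a unitary representation of quantized $\mathfrak{gl}_{k+1}$. These vectors lie in different representations, but their images under a raising operator and under its adjoint satisfy a balance condition with respect to the Pieri weights. This expresses $f^\nu_{\lambda\mu}$ as a weighted sum of squared norms. The resulting linearization problem extends the one for disk polynomials treated by Koornwinder [Ko].

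For hooks, a balance condition between residues gives a rule without subtractions. The third family is handled with the Hecke operators and the recursion of [Kn1].

In the final section we pass to Bessel functions. We show that the $\beta$-sum of two $n\times n$ matrices is a probability measure for all real $\beta\ge1$ if one summand is semidefinite of rank two. The same holds for all $\beta>0$ if the spectral gaps of one summand are at least the spectral diameter of the other.

## 2. The Pieri coefficients

Let $0<q<1$ and $t=q^k$ with $k>0$ real. We fix $n\ge2$ and consider partitions with at most $n$ parts. For $P_\lambda$ and $Q_\lambda$ we follow [M], Chapter VI. Let $\varepsilon_i$ be the $i$-th unit vector. We write $\mu\prec\kappa$ if $\kappa_1\ge\mu_1\ge\kappa_2\ge\dots\ge\kappa_n\ge\mu_n$, and we put
$$\bar\kappa_i:=\kappa_i-ki,\qquad [u]:=\frac{q^{-u/2}-q^{u/2}}{q^{-1/2}-q^{1/2}} .$$
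Define a positive function $G$ on two half-lines by
$$G(u):=q^{(1-k)u/2}\frac{(q^{u+1};q)_\infty}{(q^{u+k};q)_\infty}\quad(u\ge0),\qquad G(u):=G(-u-k)\quad(u\le-k).$$
On each of them $G(u+1)/G(u)=[u+k]/[u+1]$.

If $\mu\prec\kappa$, then $\bar\kappa_i-\bar\mu_h$ is $\ge0$ for $i\le h$ and $\le-k$ for $i>h$. Hence we may define
$$\langle\kappa,\mu\rangle:=\prod_{i,h=1}^nG(\bar\kappa_i-\bar\mu_h).$$
Whenever the symbols on the left are defined, we have
$$\frac{\langle\sigma+\varepsilon_i,\mu\rangle}{\langle\sigma,\mu\rangle}=\prod_h\frac{[\bar\sigma_i-\bar\mu_h+k]}{[\bar\sigma_i-\bar\mu_h+1]},\qquad
\frac{\langle\nu,\sigma+\varepsilon_i\rangle}{\langle\nu,\sigma\rangle}=\prod_h\frac{[\bar\sigma_i-\bar\nu_h]}{[\bar\sigma_i-\bar\nu_h-k+1]}.\tag{2.1}$$
We factor $\langle\kappa,\kappa\rangle=D^+(\kappa)D^-(\kappa)$, where $D^+$ collects the terms with $i\le h$ and $D^-$ those with $i>h$. Finally, let $g_a:=(q/t)^{a/2}Q_{(a)}$ and $e_b:=P_{(1^b)}$.

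**2.1. Lemma.** *a) We have $g_aP_\mu=\sum\varphi_{\kappa/\mu}P_\kappa$, summed over $\kappa\succ\mu$ with $|\kappa|-|\mu|=a$, where*
$$\varphi_{\kappa/\mu}=\frac{\langle\kappa,\mu\rangle}{D^+(\kappa)D^-(\mu)}>0 .$$
*b) We have $e_bP_\kappa=\sum\psi'_{\nu/\kappa}P_\nu$, summed over partitions $\nu=\kappa+\sum_{i\in I}\varepsilon_i$ with $|I|=b$, where*
$$\psi'_{\nu/\kappa}=\prod_{\substack{i<h\\ i\notin I,\ h\in I}}T(\bar\kappa_i-\bar\kappa_h)>0,\qquad T(u):=\frac{[u-k][u+k-1]}{[u][u-1]}=T(1-u).$$

*Proof:* Part b) is [M], VI, (6.13). The formula in a) does not change when $n$ is increased, so we may assume $\kappa_n=0$. Put $\vartheta(x):=(tx;q)_\infty/(qx;q)_\infty$. By [M], VI.6, Example 2, the coefficient of $P_\kappa$ in $Q_{(a)}P_\mu$ is
$$\prod_{1\le i\le j<n}\frac{\vartheta(q^{\kappa_i-\kappa_j}t^{j-i})\,\vartheta(q^{\mu_i-\mu_{j+1}}t^{j-i})}{\vartheta(q^{\kappa_i-\mu_j}t^{j-i})\,\vartheta(q^{\mu_i-\kappa_{j+1}}t^{j-i})}.$$
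Substitute $\vartheta(q^u)=q^{(1-k)u/2}/G(u)$. The powers of $q$ multiply to $(t/q)^{a/2}$. The values of $G$ give the stated quotient, in which the factors with $h=n$ cancel. $\square$

## 3. The balance condition

In this section and the next, $k$ is a positive integer. Fix $\mu\subseteq\nu$ and put $m:=|\nu|-|\mu|$. Let $K$ be the set of $\kappa$ with $\mu\prec\kappa\prec\nu$. It is a product of intervals:
$$\max(\mu_i,\nu_{i+1})\le\kappa_i\le\min(\nu_i,\mu_{i-1}),$$
where $\mu_0=\infty$ and $\nu_{n+1}=0$. Let $K_a$ be the subset with $|\kappa|-|\mu|=a$. We use the weight
$$w(\kappa):=\varphi_{\nu/\kappa}\,\varphi_{\kappa/\mu}=\frac1{D^+(\nu)D^-(\mu)}\cdot\frac{\langle\nu,\kappa\rangle\langle\kappa,\mu\rangle}{\langle\kappa,\kappa\rangle}.\tag{3.1}$$

We recall the Gelfand–Tsetlin basis for $U_{q^{1/2}}(\mathfrak{gl}_N)$ ([Ji]; [KS], §7.3). The irreducible module of highest weight $\Lambda$ has an orthonormal basis indexed by patterns. A pattern consists of rows $\Lambda^1,\dots,\Lambda^N=\Lambda$, with $\Lambda^r\in\mathbb Z^r$ and $\Lambda^{r+1}_s\ge\Lambda^r_s\ge\Lambda^{r+1}_{s+1}$. Its weight has coordinates $|\Lambda^r|-|\Lambda^{r-1}|$.

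The $r$-th lowering generator is the adjoint $X_r^*$ of the $r$-th raising generator $X_r$. The latter sends a pattern to a positive combination of all patterns obtained by increasing one entry $\Lambda^r_p$ by one. With $l^r_s:=\Lambda^r_s-s$ and $l:=l^r_p$, the square of the coefficient is
$$\left|\frac{\prod_{s=1}^{r+1}[l-l^{r+1}_s]\ \prod_{s=1}^{r-1}[l+1-l^{r-1}_s]}{\prod_{s\ne p}[l-l^r_s][l+1-l^r_s]}\right| .\tag{3.2}$$

Take $N:=k(n+1)+1$ and $X:=X_{N-1}$. For $\kappa\in K$ let $v_\kappa$ be a basis vector with the following top rows. Exponents denote repetition, and rows are padded with zeros.
$$\begin{aligned}
\Lambda^N&=(\nu_1,\kappa_1^{k-1};\ \nu_2,\kappa_2^{k-1};\ \dots;\ \nu_n,\kappa_n^{k-1}),\\
\Lambda^{N-1-r}&=(\kappa_1^{k-r},\mu_1^r;\ \kappa_2^{k-r},\mu_2^r;\ \dots;\ \kappa_n^{k-r},\mu_n^r),\qquad 0\le r\le k .
\end{aligned}$$
These rows interlace because $\mu\prec\kappa\prec\nu$. The lower rows are chosen arbitrarily. Each displayed row consists of $n$ blocks of length $k$. Observe that the module containing $v_\kappa$ depends on $\kappa$ when $k>1$.

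**3.1. Lemma.** *For all $a,j\ge0$,*
$$\sum_{\kappa\in K_a}w(\kappa)\,\|X^jv_\kappa\|^2=\sum_{\tau\in K_{a+j}}w(\tau)\,\|X^{*j}v_\tau\|^2 .$$
*Moreover, for $\kappa\in K_a$ we have $X^jv_\kappa\ne0$ if and only if $\kappa$ is contained in some $\tau\in K_{a+j}$.*

*Proof:* Consider row $N-1$ of $v_\kappa$. Row $N$ prevents every entry from increasing except the first entry of a block. That of block $i$ may rise up to $\min(\nu_i,\mu_{i-1})$. So the patterns in $X^jv_\kappa$ are indexed by the $\tau\in K_{a+j}$ containing $\kappa$, where $\tau$ lists the first entries of the blocks.

In row $N-1$ of $v_\tau$ only the last entry of a block can decrease. That of block $i$ may fall down to $\max(\mu_i,\nu_{i+1})$. So the patterns in $X^{*j}v_\tau$ are indexed by the $\kappa\in K_a$ contained in $\tau$.

Fix such a pair $\kappa\subseteq\tau$. Let $A$ and $B$ be the corresponding coefficients of $X^jv_\kappa$ and $X^{*j}v_\tau$. It suffices to prove
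$$w(\kappa)A^2=w(\tau)B^2 .\tag{3.3}$$
Both $A$ and $B$ are sums over the same set of paths, namely those which lead from $\kappa$ to $\tau$ by steps $\sigma\to\sigma+\varepsilon_i$. Such a step contributes a factor $\alpha$ to $A$ and a factor $\beta$ to $B$. We compute them from (3.2) with $r=N-1$. The padding zeros contribute $[l+N]/[l+N]=1$. Put $y:=\bar\sigma_i$ and
$$C:=\prod_{h\ne i}\big|[y-\bar\sigma_h][y+1-\bar\sigma_h]\big|^{-1}.$$

For $\alpha$ we have $l=y+k-1$. The numbers $l_s^r$ in block $h$ are
$$\begin{array}{ll}
\text{row }N:&\bar\nu_h+k-1,\ \ \bar\kappa_h+k-2,\ \dots,\ \bar\kappa_h;\\
\text{row }N-1:&\bar\sigma_h+k-1,\ \ \bar\kappa_h+k-2,\ \dots,\ \bar\kappa_h;\\
\text{row }N-2:&\bar\kappa_h+k-1,\ \dots,\ \bar\kappa_h+1,\ \ \bar\mu_h .
\end{array}$$
After cancellation,
$$\alpha^2=C\prod_h\left|[y-\bar\nu_h]\,[y-\bar\mu_h+k]\,\frac{[y-\bar\kappa_h+1]}{[y-\bar\kappa_h+k]}\right| .$$

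For $\beta$ we have $l=y$. Rows $N$ and $N-2$ are as above with $\tau$ in place of $\kappa$, while block $h$ of row $N-1$ is $\bar\tau_h+k-1,\dots,\bar\tau_h+1,\bar\sigma_h$. Hence
$$\beta^2=C\prod_h\left|[y-\bar\nu_h-k+1]\,[y-\bar\mu_h+1]\,\frac{[y-\bar\tau_h]}{[y-\bar\tau_h-k+1]}\right| .$$

Since $\mu\prec\tau$, every $\sigma$ on a path satisfies $\kappa\prec\sigma\prec\tau$. By (2.1),
$$\frac{\alpha^2}{\beta^2}=\frac{\Theta(\sigma+\varepsilon_i)}{\Theta(\sigma)},\qquad\text{where}\quad\Theta(\sigma):=\frac{\langle\nu,\sigma\rangle\langle\sigma,\mu\rangle}{\langle\tau,\sigma\rangle\langle\sigma,\kappa\rangle}.$$
The product of these ratios telescopes along every path. All factors $\alpha,\beta$ are positive, so $A^2/B^2=\Theta(\tau)/\Theta(\kappa)$. In this quotient $\langle\tau,\kappa\rangle$ cancels, and by (3.1) what remains is $w(\tau)/w(\kappa)$. This is (3.3). $\square$

Let $U'\cong U_{q^{1/2}}(\mathfrak{gl}_{k+1})$ be the subalgebra belonging to the last $k+1$ indices. It contains $X$ and is closed under adjoints. Let $\lambda=(\lambda_1,\lambda_2)$ be a partition of $m$ with $\lambda_1\ge a\ge\lambda_2$. By the branching rule, the irreducible $U'$-module of highest weight $(\lambda_1,a^{k-1},\lambda_2)$ contains the one-dimensional $\mathfrak{gl}_k$-type $(a^k)$ exactly once. Let $u_{\lambda,a}$ be a unit vector in that line.

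**3.2. Lemma.** *Let $\kappa\in K_a$, and let $\pi_\kappa(\lambda)$ be the squared norm of the component of $v_\kappa$ of $U'$-type $(\lambda_1,a^{k-1},\lambda_2)$. Then $\sum_\lambda\pi_\kappa(\lambda)=1$ and*
$$\|Zv_\kappa\|^2=\sum_\lambda\pi_\kappa(\lambda)\,\|Zu_{\lambda,a}\|^2\qquad\text{for all }Z\in U'.$$
*If $(\mu,\nu)=(0,\lambda)$, then $\kappa=(a)$ and $\pi_\kappa(\lambda)=1$.*

*Proof:* Every nonempty column of the skew diagram $\Lambda^{N-1}/\Lambda^{N-1-k}$ has height exactly $k$. Therefore the rows strictly between these two admit no other choice. Hence $v_\kappa$ is killed by $X_r$ and $X_r^*$ for $N-k\le r\le N-2$. Its $U'$-weight is $(a^k,m-a)$.

Decompose the ambient module into orthogonal irreducible $U'$-modules. Each nonzero component of $v_\kappa$ spans a $\mathfrak{gl}_k$-type $(a^k)$. By the branching rule, and since all weights are nonnegative, the corresponding highest weight is $(\lambda_1,a^{k-1},\lambda_2)$ with $\lambda$ as above. The component is then a multiple of $u_{\lambda,a}$. This proves the first two assertions.

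If $(\mu,\nu)=(0,\lambda)$, then $\Lambda^N=(\lambda_1,a^{k-1},\lambda_2,0,\dots)$. The patterns with $\Lambda^{N-1-k}=0$ span a $U'$-module which contains $v_\kappa$. Its character is the Schur polynomial $s_{\Lambda^N}$ in $k+1$ variables, so it is irreducible of the required type. $\square$

## 4. The positivity theorem for two rows

In this section $\lambda$ and $\rho$ denote partitions of $m$ with at most two rows. For $\lambda_1\ge a\ge\lambda_2$ put $p_\lambda(a):=\varphi_{\lambda/(a)}\varphi_{(a)/0}>0$. This is the coefficient of $P_\lambda$ in $g_ag_{m-a}$.

**4.1. Theorem.** *Let $t=q^k$ with $k$ a positive integer. For arbitrary $\mu\subseteq\nu$ and every integer $a$ with $m/2\le a\le\lambda_1$,*
$$f^\nu_{\lambda\mu}=\frac1{p_\lambda(a)}\sum_{\kappa\in K_a}w(\kappa)\,\pi_\kappa(\lambda).$$
*In particular, $f^\nu_{\lambda\mu}\ge0$.*

*Proof:* Denote the right-hand side by $c_a(\lambda)$. First we show that it does not depend on $a$.

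Let $m/2\le a\le\rho_1$. Apply Lemmas 3.1 and 3.2 to the pair $(0,\rho)$. If $a+j>\rho_1$, we get $X^ju_{\rho,a}=0$. If $a+j\le\rho_1$, we get
$$p_\rho(a)\|X^ju_{\rho,a}\|^2=p_\rho(a+j)\|X^{*j}u_{\rho,a+j}\|^2>0 .$$
Now apply the same lemmas to $(\mu,\nu)$ and insert these relations. The result is
$$\sum_{\rho:\ \rho_1\ge a+j}\big(c_a(\rho)-c_{a+j}(\rho)\big)\,p_\rho(a)\,\|X^ju_{\rho,a}\|^2=0 .$$
Take $j=\lambda_1-a$. By descending induction on $\lambda_1$, the terms with $\rho_1>\lambda_1$ vanish. Hence $c_a(\lambda)=c_{\lambda_1}(\lambda)=:c(\lambda)$.

For $m/2\le a\le m$ we compute the coefficient of $P_\nu$ in $g_ag_{m-a}P_\mu$ in two ways. Using $\sum_\lambda\pi_\kappa(\lambda)=1$, we obtain
$$\sum_{\lambda_1\ge a}p_\lambda(a)f^\nu_{\lambda\mu}=\sum_{\kappa\in K_a}w(\kappa)=\sum_{\lambda_1\ge a}p_\lambda(a)\,c(\lambda).$$
This system is triangular with nonzero diagonal. Therefore $f^\nu_{\lambda\mu}=c(\lambda)$. $\square$

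**4.2. Corollary.** *Let $k$ be a positive integer.*

*a) For $t=q^k$, all structure constants of the Macdonald polynomials in three variables are nonnegative.*

*b) For $q=t^k$, we have $f^\nu_{\lambda\mu}\ge0$ whenever $\lambda$ has at most two columns.*

*c) For Jack polynomials, $f^\nu_{\lambda\mu}\ge0$ if $\alpha=1/k$ and $\lambda$ has at most two rows or $\nu$ has at most three rows. The same holds for $\alpha=k$ with columns in place of rows.*

*Proof:* In three variables, $P_{(\lambda_1,\lambda_2,\lambda_3)}=(z_1z_2z_3)^{\lambda_3}P_{(\lambda_1-\lambda_3,\lambda_2-\lambda_3)}$. This gives a). Transposing all diagrams and exchanging $q$ with $t$ changes $f^\nu_{\lambda\mu}$ by a positive factor ([M], VI.7). This gives b). For c) let $q\to1$. $\square$

## 5. Hooks

Now $k>0$ is again real. Fix $\mu\subseteq\nu$, put $m:=|\nu|-|\mu|\ge1$, and assume $n\ge m$. In this section $K$ is the set of $\kappa\succ\mu$ with $\nu_i-\kappa_i\in\{0,1\}$ for all $i$. We define $K_a$ as before and put
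$$w(\kappa):=\psi'_{\nu/\kappa}\,\varphi_{\kappa/\mu},\qquad I=I(\kappa):=\{i\mid\nu_i=\kappa_i+1\}.$$
Let $\xi_i:=\bar\kappa_i$ for $i\in I$ and $\xi_i:=\bar\kappa_i-k$ for $i\notin I$. Let $\eta_i:=\bar\mu_i-k$. From $\mu\prec\kappa$ we get
$$\xi_1\ge\eta_1\ge\xi_2\ge\dots\ge\xi_n\ge\eta_n .$$
The $\xi_i$ are distinct. Indeed, $\xi_{i-1}=\xi_i$ would force $\kappa_{i-1}=\kappa_i$, $i\in I$ and $i-1\notin I$, hence $\nu_i>\nu_{i-1}$. Therefore the numbers
$$r_i(\kappa):=\frac{\prod_h[\xi_i-\eta_h]}{\prod_{h\ne i}[\xi_i-\xi_h]}$$
are defined and nonnegative. Let $\kappa^{(i)}$ be $\kappa+\varepsilon_i$ if $i\in I$, and $\kappa-\varepsilon_i$ otherwise.

**5.1. Lemma.** *Let $\kappa\in K_a$.*

*a) $\sum_ir_i(\kappa)=[a+k(m-a)]$.*

*b) $r_i(\kappa)>0$ if and only if $\kappa^{(i)}\in K$.*

*c) In that case $w(\kappa)r_i(\kappa)=w(\kappa^{(i)})r_i(\kappa^{(i)})$.*

*Proof:* a) Expand $\prod_h[z-\eta_h]/[z-\xi_h]$ into partial fractions in $q^z$ and compare its values at $0$ and $\infty$. This gives $\sum_i r_i=[\sum_h(\xi_h-\eta_h)]$, and the inner sum is $a+k|I|$.

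b) We have $r_i=0$ exactly when $\xi_i=\eta_i$ or $\xi_i=\eta_{i-1}$. The first condition means $i\notin I$ and $\kappa_i=\mu_i$. The second means $i\in I$ and $\kappa_i=\mu_{i-1}$. These are the cases in which $\kappa^{(i)}\notin K$.

c) We may assume $i\in I$. Put $\tau:=\kappa+\varepsilon_i$ and $u_h:=\bar\kappa_i-\bar\kappa_h$. By Lemma 2.1,
$$\frac{\varphi_{\tau/\mu}}{\varphi_{\kappa/\mu}}=\frac{\langle\tau,\mu\rangle}{\langle\kappa,\mu\rangle}\prod_{h<i}\frac{[u_h+1-k]}{[u_h]}\prod_{h>i}\frac{[u_h+1]}{[u_h+k]},\qquad
\frac{\psi'_{\nu/\tau}}{\psi'_{\nu/\kappa}}=\frac{\prod_{h>i,\,h\in I}T(u_h+1)}{\prod_{h<i,\,h\notin I}T(u_h+1)}.$$
Multiplying these and using (2.1), we get
$$\frac{w(\tau)}{w(\kappa)}=\prod_h\frac{[\bar\kappa_i-\bar\mu_h+k]}{[\bar\kappa_i-\bar\mu_h+1]}\prod_{h\in I\setminus\{i\}}\frac{[u_h+1-k]}{[u_h]}\prod_{h\notin I}\frac{[u_h+1]}{[u_h+k]}.$$
In passing from $\kappa$ to $\tau$, the number $\xi_i$ changes from $\bar\kappa_i$ to $\bar\kappa_i+1-k$ and the other $\xi_h$ stay fixed. So the right-hand side equals $r_i(\kappa)/r_i(\tau)$. $\square$

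Put
$$S_a(\mu,\nu):=\sum_{\kappa\in K_a}\ \sum_{i\notin I(\kappa)}w(\kappa)\,r_i(\kappa).$$

**5.2. Theorem.** *Let $0<q,t<1$ and $\lambda=(a,1^{m-a})$ with $1\le a\le m$. Then*
$$f^\nu_{\lambda\mu}=\frac{S_a(\mu,\nu)}{S_a(0,\lambda)}\ \ge0 .$$

*Proof:* Let $M_a(\mu,\nu)=\sum_{\kappa\in K_a}w(\kappa)$ be the coefficient of $P_\nu$ in $g_ae_{m-a}P_\mu$. By Lemma 5.1 we have $S_0=0$ and
$$[a+k(m-a)]\,M_a=S_a+S_{a+1}.$$
Let $\lambda^r:=(r,1^{m-r})$. For the pair $(0,\lambda^r)$ the set $K$ is $\{(r-1),(r)\}$. Hence $S_a(0,\lambda^r)$ is positive for $a=r$ and zero otherwise.

Only hooks occur in $g_ae_{m-a}$, so $M_a(\mu,\nu)=\sum_rM_a(0,\lambda^r)f^\nu_{\lambda^r\mu}$. Put $S'_r:=S_r(0,\lambda^r)f^\nu_{\lambda^r\mu}$ and $S'_0:=0$. Then
$$S_a(\mu,\nu)+S_{a+1}(\mu,\nu)=S'_a+S'_{a+1}\qquad(0\le a<m).$$
Induction on $a$ gives $S_a(\mu,\nu)=S_a'$. $\square$

## 6. Separated partitions

Here we work with polynomials in $z_1,\dots,z_n$ and real $k>0$. We build one factor by intertwiners and let them act on the other, as in Yip's alcove walk formula [Yi]. The point is to control the signs.

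Let $W=S_n$. For $\sigma\in\mathbb N^n$ let $E_\sigma$ be the monic non-symmetric Macdonald polynomial, that is, the top degree part of the Capelli polynomial of [Kn1]. The operators
$$H_i:=ts_i-(1-t)\frac{z_i}{z_i-z_{i+1}}(1-s_i),\qquad\Omega:=z_nH_{n-1}\cdots H_1$$
commute with multiplication by symmetric polynomials. Let $\mathrm{rk}_i(\sigma)$ be the position of $\sigma_i$ in the decreasing rearrangement of $\sigma$, ties being broken from left to right. Put
$$d_i(\sigma):=\sigma_{i+1}-\sigma_i+k\big(\mathrm{rk}_i(\sigma)-\mathrm{rk}_{i+1}(\sigma)\big),\qquad\gamma(d):=\frac{1-t}{1-q^d}.$$
The function $\gamma$ is positive and decreasing for $d>0$. It satisfies $\gamma(-k)=-t$, and $-t<\gamma(d)<0$ for $d<-k$.

We use the following standard facts ([Kn1], §§2–3; [Kn2]; [Sa1]).

(E1) $\Omega E_\sigma$ is a positive multiple of $E_{(\sigma_2,\dots,\sigma_n,\sigma_1+1)}$.

(E2) With $\gamma=\gamma(d_i(\sigma))$ we have $H_iE_\sigma=-\gamma E_\sigma+bE_{s_i\sigma}$. Here $b=1$ if $\sigma_i<\sigma_{i+1}$, and $b=(t+\gamma)(1-\gamma)$ otherwise.

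(E3) The span of the $E_\sigma$ with $\sigma\in W\mu$ is stable under the $H_i$. Its symmetric elements are the multiples of $P_\mu$, and $E_\mu$ has coefficient one in $P_\mu$.

Fact (E1) is the top degree part of [Kn1], Corollary 2.5, since $z_n\Delta=t^{1-n}\Omega\,\xi_1^{-1}$ in the notation used there. In (E2), both $b$ and $t+\gamma$ are positive when $\sigma_i\ne\sigma_{i+1}$.

Let $\mathsf S:=\sum_{w\in W}H_w$ be the symmetrizer.

**6.1. Lemma.** *The polynomial $P_\mu$ is a positive combination of the $E_\sigma$ with $\sigma\in W\mu$. Each $\mathsf SE_\sigma$ is a positive multiple of $P_\mu$.*

*Proof:* Insert (E2) into $H_iP_\mu=tP_\mu$. It follows that the coefficients of $E_\sigma$ and $E_{s_i\sigma}$ in $P_\mu$ have the same sign. By (E3) they are all positive.

Write $\mathsf SE_\sigma=c_\sigma P_\mu$. From $\mathsf SH_i=t\mathsf S$ and (E2), all $c_\sigma$ have the same sign. They are positive because $\mathsf SP_\mu=\sum_wt^{\ell(w)}P_\mu$. $\square$

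**6.2. Theorem.** *Let $\lambda,\mu,\nu$ have at most $n$ parts. Suppose that*
$$\nu_i-\nu_{i+1}\ge\lambda_1-\lambda_n+k(n-2)\qquad\text{for }i=1,\dots,n-1,$$
*or that the same inequalities hold for $\mu$. Then $f^\nu_{\lambda\mu}\ge0$.*

*Proof:* We may assume $\lambda_n=0$. Suppose first that the inequalities hold for $\nu$.

We produce $E_\lambda$ from $E_0=1$ in $\lambda_1$ rounds, adding the columns of $\lambda$ from the shortest to the longest. Suppose that round $j$ starts with a partition $\rho$ and adds a column of length $r$. We first apply $\Omega^r$, which leads to the composition $(0^{n-r},\rho_1+1,\dots,\rho_r+1)$. Then we move the zeros to the right. Each such move replaces a composition $\eta$ with $0=\eta_i<\eta_{i+1}\le j$ by $s_i\eta$. By (E2), it is effected by the operator
$$H_i+\gamma(d),\qquad\text{where}\quad0<d=d_i(\eta)\le j+k(n-1).\tag{6.1}$$

Applying the same operators to $P_\mu$ instead of $1$, we obtain a positive multiple of $E_\lambda P_\mu$. Expand $P_\mu$ and every intermediate result in the basis $E_\sigma$. The final coefficients are sums over paths of products of matrix entries. By (E1), (E2) and Lemma 6.1, the only factors that could be negative are the diagonal entries
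$$\gamma(d)-\gamma(d_i(\sigma))$$
of the operators (6.1). Such an entry is positive if $\sigma_i\ge\sigma_{i+1}$.

So let $\sigma_i<\sigma_{i+1}$, where $\sigma$ occurs during the moves of round $j$ on a path ending in $W\nu$. Each later round permutes the entries and adds at most one to each of them. Therefore
$$\sigma_{i+1}-\sigma_i\ge\lambda_1+k(n-2)-(\lambda_1-j).$$
This gives $d_i(\sigma)\ge j+k(n-1)\ge d$, so the entry is nonnegative.

Thus every $E_\sigma$ with $\sigma\in W\nu$ has a nonnegative coefficient in $E_\lambda P_\mu$. Applying $\mathsf S$ and Lemma 6.1, we get $f^\nu_{\lambda\mu}\ge0$.

Suppose now that the inequalities hold for $\mu$. Let $\lambda^*_i:=\lambda_1-\lambda_{n+1-i}$, so that $P_\lambda(z^{-1})=(z_1\cdots z_n)^{-\lambda_1}P_{\lambda^*}(z)$. Orthogonality on the torus ([M], VI.9) shows that $f^\nu_{\lambda\mu}$ is a positive multiple of $f_{\lambda^*\nu}^{\mu+(\lambda_1^n)}$. The first case applies to this coefficient. $\square$

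## 7. The continuous limit

Let $J(a,x)$, with $a,x\in\mathbb R^n$, be the multivariate Bessel function with parameter $k=\beta/2$, normalized by $J(a,0)=1$. It is entire, and its homogeneous components in $x$ are symmetric polynomials in $a$. Adding a constant $s$ to all $a_i$ multiplies it by $e^{s\sum x_i}$. We list $a$ and $b$ in decreasing order.

We say that *the $\beta$-sum of $a$ and $b$ is positive* if there is a probability measure $\mathsf m$ on the set $\{c:\|c\|_1\le\|a\|_1+\|b\|_1\}$ with
$$J(a,x)J(b,x)=\int J(c,x)\,d\mathsf m(c).\tag{7.1}$$
By weak compactness, the pairs $(a,b)$ with this property form a closed set. The measures constructed below have compact support, and for such measures the bound on $\|c\|_1$ follows from (7.1) by comparing exponential growth in $x$. In particular, we may shift $a$ and $b$ by constants.

Let $\hat P_\nu$ be the Jack polynomial with $\alpha=1/k$, normalized to be one at $(1,\dots,1)$. The binomial formula ([OO], §4) gives $\hat P_\nu(e^{x/L})\to J(c,x)$ whenever $\nu/L\to c$ and $L\to\infty$. Suppose that $\mu/L\to a$, $\lambda/L\to b$, and that
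$$\hat P_\lambda\hat P_\mu=\sum_\nu\hat f_\nu\hat P_\nu\qquad\text{with all }\hat f_\nu\ge0 .$$
Then every limit point of the probability measures $\sum\hat f_\nu\delta_{\nu/L}$ satisfies (7.1).

**7.1. Corollary.** *Let $\beta>0$. If $a_i-a_{i+1}\ge b_1-b_n$ for all $i<n$, then the $\beta$-sum of $a$ and $b$ is positive.*

*Proof:* We may assume that the inequalities are strict and that $a_n,b_n\ge0$. For large $L$, apply Theorem 6.2 to $\mu=\lfloor La\rfloor$ and $\lambda=\lfloor Lb\rfloor$, and let $q\to1$. $\square$

In the same way, Theorem 4.1 treats summands of rank two when $\beta$ is an even integer. We now obtain all real $\beta\ge1$. Treating $\beta$ as a dimension is in the spirit of [Ed]; a product formula on the torus for $n=3$ is studied in [BZ]. We need two known facts.

The first is the continuous Pieri rule. Let $w_1,\dots,w_n$ be independent Gamma variables of shape $k$ and scale one. Put $u:=(\sqrt{w_i})$ and $s:=\sum w_i$. Let $\kappa$ be the spectrum of
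$$A:=\mathrm{diag}(a)+uu^{\mathsf T}.$$
Then
$$\mathbb E\,[J(\kappa,x)\mid s]=J(a,x)\,J(s\varepsilon_1,x).\tag{7.2}$$
To recall why, let the $a_i$ be distinct. Given $s$, the vector $\kappa$ has density proportional to $\prod_{i<h}(\kappa_i-\kappa_h)\prod_{i,h}|\kappa_i-a_h|^{k-1}$ on the interlacing region with $\sum(\kappa_i-a_i)=s$ ([FR]). This is the scaling limit of the Pieri weights for $\hat P$. Indeed, by Lemma 2.1 and the evaluation formula, those weights are proportional to $\langle\kappa,\mu\rangle\prod_{i<h}(\bar\kappa_i-\bar\kappa_h)$, now with $G(u)=\Gamma(u+k)/\Gamma(u+1)$ for $u\ge0$. For general $a$, (7.2) follows by continuity.

The second is Kingman's convolution [Ki]. Let $k\ge\frac12$ and $\mathsf j(y):=\sum_r(-y^2)^r/(r!\,(k)_r)$. For $y_1,\dots,y_n\ge0$ there is a random variable $R\in[0,\sum y_i]$ such that
$$\mathbb E\,\mathsf j(\zeta R)=\prod_i\mathsf j(\zeta y_i)\qquad\text{for all }\zeta .$$
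If $2k$ is an integer, $R$ is the length of a sum of independent isotropic vectors in $\mathbb R^{2k}$ of lengths $y_i$.

We combine these as follows. Let $\tilde u_i$ be the coordinates of $u$ in an orthonormal eigenbasis of $A$. Take further independent Gamma variables $p_1,\dots,p_n$ of shape $k$ and scale one, and put $s':=\sum p_i$. Let $c$ be the spectrum of $\mathrm{diag}(\kappa)+\sqrt p\,\sqrt p^{\,\mathsf T}$. Given $w$ and $p$, let $R$ be the Kingman sum of the numbers $|\tilde u_i|\sqrt{p_i}$.

By the Cauchy–Schwarz inequality, the matrix $\begin{pmatrix}s&R\\R&s'\end{pmatrix}$ has eigenvalues $b_1\ge b_2\ge0$. Put $b:=(b_1,b_2,0,\dots,0)$.

**7.2. Lemma.** *For $k\ge\frac12$, every symmetric polynomial $\phi$ and every $j\ge0$,*
$$(k+\tfrac12)_j\ \mathbb E\big[\phi(c)(s-s')^{2j}\big]=(\tfrac12)_j\ \mathbb E\big[\phi(c)(b_1-b_2)^{2j}\big].$$

*Proof:* First we show that both sides are polynomials in $k$. We have $(b_1-b_2)^2=(s-s')^2+4R^2$ and
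$$\prod_i(z-c_i)=\prod_i(z-\kappa_i)\Big(1-\sum_i\frac{p_i}{z-\kappa_i}\Big).\tag{7.3}$$
So both integrands are polynomials in $s$, $R^2$, the traces $\mathrm{tr}A^l$, and the sums $\sum_ip_i\kappa_i^l$. For a polynomial $h$ with small coefficients, termwise integration gives
$$\mathbb E\big[e^{-\sum p_ih(\kappa_i)}\,\mathsf j(\zeta R)\mid w\big]=\det(1+h(A))^{-k}\exp\!\big(-\zeta^2\,u^{\mathsf T}(1+h(A))^{-1}u\big).$$
Hence the conditional expectations of both integrands are polynomials in $k$, $\mathrm{tr}A^l$ and $u^{\mathsf T}A^lu$. The last two are polynomials in $w$, and the moments of $w$ are polynomials in $k$.

It therefore suffices to treat the case $2k\in\mathbb N$. Let $\Gamma$ be an $n\times2k$ matrix, independent of $w$, whose rows $\gamma_i$ are independent with density proportional to $e^{-|\gamma_i|^2}$. Its rows in an eigenbasis of $A$ have the same joint law. So we may take their squared lengths for the $p_i$, and $R=|\Gamma^{\mathsf T}u|$. Put
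$$Y_i:=\big(w_i-|\gamma_i|^2,\ 2u_i\gamma_i\big)\in\mathbb R^{2k+1}.$$
These vectors are independent, and $|Y_i|=w_i+|\gamma_i|^2$. Each is isotropic: $w_i/|Y_i|$ has the law $\mathrm{Beta}(k,k)$, the direction of $\gamma_i$ is uniform, and these two variables and $|Y_i|$ are independent.

The sum in (7.3) equals $\mathrm{tr}\,\Gamma^{\mathsf T}(z-A)^{-1}\Gamma$. By the Sherman–Morrison formula, for real $z$,
$$\prod_i\frac{z-c_i}{z-a_i}=\Big(1-\frac12\sum_i\frac{|Y_i|}{z-a_i}\Big)^2-\frac14\Big|\sum_i\frac{Y_i}{z-a_i}\Big|^2 .$$
Thus $c$ is invariant under simultaneous rotation of the $Y_i$. So is $b_1-b_2=|\sum Y_i|$. On the other hand, $s-s'$ is the first coordinate of $\sum Y_i$. The $2j$-th moment of a coordinate on the unit sphere of $\mathbb R^{2k+1}$ is $(\frac12)_j/(k+\frac12)_j$. The identity follows. $\square$

**7.3. Theorem.** *Let $\beta\ge1$ be real and $n\ge2$. If $b_1\ge b_2\ge b_3=\dots=b_n$, then the $\beta$-sum of $a$ and $b$ is positive for every $a\in\mathbb R^n$.*

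*Proof:* After a shift, it suffices to treat $b=(b_1,b_2,0,\dots,0)$ with $b_1\ge b_2\ge0$. We use the random pair $(b,c)$ constructed above and write $\mathbb E_a$ to show the dependence on $a$. Identities involving $x$ are read degree by degree.

Let $\chi(b)=(b_1+b_2)^i(b_1-b_2)^{2j}$. Note that $b_1+b_2=s+s'=\sum(c_l-a_l)$. Lemma 7.2, followed by two applications of (7.2), gives
$$\mathbb E_a[J(c,x)\chi(b)]=J(a,x)\,\frac{(k+\frac12)_j}{(\frac12)_j}\,\mathbb E\big[J(s\varepsilon_1,x)J(s'\varepsilon_1,x)(s+s')^i(s-s')^{2j}\big].$$
The last expectation does not depend on $a$. For $a=0$ we have $\kappa=s\varepsilon_1$ and $R^2=sp_1$, hence $c=b$. Therefore
$$\mathbb E_a[J(c,x)\chi(b)]=J(a,x)\,\mathbb E_0[J(b,x)\chi(b)].\tag{7.4}$$

The functions $\chi$ span the symmetric polynomials in $b_1,b_2$, and $b$ has an exponential moment. So they determine the law of $b$ and span a dense subspace of its $L^2$-space. Setting $x=0$ in (7.4) shows that this law does not depend on $a$. The case $a=0$ shows that its support is the whole cone $b_1\ge b_2\ge0$.

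Now (7.4) yields
$$\mathbb E_a[J(c,x)\mid b]=J(a,x)J(b,x)\qquad\text{almost surely.}$$
Moreover $c_l\ge a_l$ for all $l$, so $\|c\|_1\le\|a\|_1+\|b\|_1$. Hence the conditional law of $c$ satisfies (7.1) for a dense set of $b$ in the cone. The set of positive pairs is closed, so the theorem follows. $\square$
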